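\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\VV}{{\mathbf V}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}
\title{A Quarter-Power Bound for Turbulent Heat Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The heat carried across a convecting layer, measured by the Nusselt number
$N$, is one of the few turbulent averages that can be estimated directly from
the equations of motion. It equals the thermal dissipation. Part of that
dissipation belongs to the horizontally averaged temperature, and the rest,
denoted by $n$, to the fluctuations.

How large can $N$ be for given $n$, Rayleigh number $R$ and Prandtl number
$\sigma$? Constantin \cite{C} proved
\begin{equation}\label{old}
\begin{aligned}
N&\le 1+C(Rn)^{1/3} &&\text{for all }\sigma,\\
N&\le 1+CR^{2/7}n^{1/7}(1+\log_+R)^{4/7}&&\text{for }\sigma=\infty .
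\end{aligned}
\end{equation}
Since $n\le N$, these contain the bounds $R^{1/2}$ of \cite{H,DC} and
$R^{1/3}(\log R)^{2/3}$ of \cite{CD}. The later work known to us concerns
bounds that do not involve $n$. For $\sigma=\infty$ the factor multiplying
$R^{1/3}$ was reduced to $(\log R)^{1/3}$ in \cite{DOR}, and to
$(\log R)^{1/15}$ and $(\log\log R)^{1/3}$ in \cite{OS}. Chanillo and Malchiodi
\cite{CM} state the bound with no logarithm; their result is not used here. For
finite $\sigma$, Choffrut, Nobili and Otto \cite{CNO}, improving on \cite{W},
bounded $N$ at large $R$ by a multiple of
$(R\log R)^{1/3}+(\sigma^{-1}R\log R)^{1/2}$.

We show that $R^{2/7}n^{1/7}$ in (\ref{old}) can be replaced by $(Rn)^{1/4}$,
and we do so for the full three dimensional system, with explicit corrections
for finite $\sigma$. At large Prandtl number the new bound lies below all of
the above by a power of $R$ whenever $n\le R^{1/3-\epsilon}$. The proof also
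improves the unconditional bound of \cite{CNO}.

We consider the Boussinesq equations
\begin{equation}\label{ns}
\sigma^{-1}(\partial_t\uu+\uu\cdot\nabla\uu)+\nabla p=\Delta\uu+RT{\mathbf e}_z,
\qquad\nabla\cdot\uu=0,
\end{equation}
\begin{equation}\label{teq}
\partial_tT+\uu\cdot\nabla T=\Delta T
\end{equation}
in the layer $0<z<1$, with $0<\sigma\le\infty$. All fields have horizontal
period $L$. The velocity $\uu=(\uu_\parallel,w)$ vanishes on both plates, and
$T=1$ at $z=0$, $T=0$ at $z=1$. A solution means any Leray--Hopf solution with
$0\le T\le1$; the maximum principle propagates this bound from the initial
data. A bar denotes the horizontal mean, and
$$
\theta=T-\overline T,\qquad \Lambda=(-\partial_x^2-\partial_y^2)^{1/2},\qquad
(f,g)=\int_0^\infty\overline{fg}\,dz,\qquad\|f\|^2=(f,f),
$$
with $\uu$ and $\theta$ extended by zero to $z>1$. We write
$\av{\cdot}=\limsup_{t_*\to\infty}t_*^{-1}\int_0^{t_*}\cdot\;dt$, where the
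integrand is allowed to depend on $t_*$. Then
$$
N=1+\av{(w,\theta)},\qquad n=\av{\|\nabla\theta\|^2}.
$$
The constants $c$, $C$, and those implied by $\lesssim$, are absolute.

The standard balances (see \cite{DC,CNO}) bound the mean thermal dissipation by
$N$ and the mean viscous dissipation by $R(N-1)$. Since
$\int_0^1\overline T_z^{\,2}dz\ge1$, they give
\begin{equation}\label{bal}
n\le N-1,\qquad \av{\|\nabla\uu\|^2}\le R(N-1),\qquad N-1\le Rn .
\end{equation}
The third inequality follows from the second and Poincar\'e's inequality. The
energy inequality also gives $\|\uu(t)\|=O(\sqrt t)$ as $t\to\infty$.

Let $\varphi(z)\ge0$ be supported in $[0,1]$ and have finite total variation on
the line. Multiply the horizontal mean of (\ref{teq}) by
$\int_0^z\varphi-z\int_0^1\varphi$, integrate and average. Because
$|\overline T-\frac12|\le\frac12$, we obtain
\begin{equation}\label{flux}
\Big|\av{(w,\varphi\theta)}-N\int\varphi\,dz\Big|
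\le\tfrac12\,\mathrm{Var}\,\varphi .
\end{equation}

Until further notice we assume
\begin{equation}\label{large}
N\ge N_0\max\{1,(R/\sigma)^{1/2}\},
\end{equation}
where $N_0\ge16^3$ is an absolute constant to be chosen. We use three lengths
$\delta$, $h$, $\ell$ and a number $B$:
$$
\delta=\frac2N,\qquad h=\min\{1,(\sigma/R)^{1/3}\},\qquad
4\delta\le\ell\le\frac h2,\qquad B=\log N+\frac1h .
$$
They satisfy
\begin{equation}\label{sizes}
h\ge N^{-2/3},\qquad B\le2N^{2/3},\qquad \sigma^{-1}Rh^2\le h^{-1}.
\end{equation}
Taking $\varphi=\delta^{-1}{\mathbf 1}_{(0,\delta)}$ in (\ref{flux}) gives
\begin{equation}\label{start}
\frac N2\le\av{(w,f)},\qquad f=\delta^{-1}\theta\,{\mathbf 1}_{z<\delta},
\qquad |f|\le\delta^{-1},\quad\|f\|\le\|\nabla\theta\| .
\end{equation}
As $(w,f)\le\delta\|\nabla\uu\|\,\|f\|$, this already yields $N\le4\sqrt R$.
In particular $h\sqrt R\ge\frac12$.

To estimate (\ref{start}) more accurately we compare $w$, below the height $h$,
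with the solution $W$ of a steady Stokes problem. The quadratic form of that
problem remains positive when weighted by $1/z$. This is due to Doering, Otto
and Reznikoff \cite{DOR}, and Otto and Seis \cite{OS} combined it with
estimates in terms of the temperature. At $\sigma=\infty$ our argument follows
their strategy, with $n$ kept distinct from $N$. The use of the time dependent
Stokes problem and of Hardy's inequality for the inertial term comes from
\cite{CNO}. The main additional step is to localize the weighted estimate so
that it survives inertia.

\medskip
We begin by eliminating the pressure. Let $\Phi$ vanish for $z\ge1$ and satisfy
$\Phi=\Phi_z=0$ at $z=0$. The field
$\VV[\Phi]=(\nabla_\parallel\Phi_z,\Lambda^2\Phi)$ is divergence free, vanishes
on the plates, and obeys $(\uu,\VV[\Phi])=-(w,\Delta\Phi)$. Testing (\ref{ns})
with it gives
\begin{equation}\label{weak}
(w,\Delta^2\Phi+\sigma^{-1}\Delta\Phi_t)=R(\theta,\Lambda^2\Phi)+I[\Phi],
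\end{equation}
$$
I[\Phi]=\sigma^{-1}\Big\{(\uu\otimes\uu,\nabla\VV[\Phi])
-\frac d{dt}(\uu,\VV[\Phi])\Big\}.
$$
This is legitimate if $\Phi\in L^2_tH^3$ and $\sigma^{-1}\Phi_t\in L^2_tH^1$
locally in time, and $\VV$, $\nabla\VV$ are bounded. The left side is then a
duality pairing with $w\in H^1_0$.

Fix a smooth nonincreasing $\chi$, equal to $1$ on $[0,\frac12]$ and to $0$ on
$[1,\infty)$. Put $\chi_a(z)=\chi(z/a)$, and let $\|\cdot\|_a$ be the $L^2$ norm
over $a/2<z<a$. The commutators with $\chi_a$ are
$[\Delta,\chi_a]\Phi=2\chi_a'\Phi_z+\chi_a''\Phi$ and
$$
[\Delta^2,\chi_a]\Phi=4\chi_a'\Delta\Phi_z+2\chi_a''\Delta\Phi
+4\chi_a''\Phi_{zz}+4\chi_a'''\Phi_z+\chi_a''''\Phi .
$$
Since $w_z=-\nabla_\parallel\cdot\uu_\parallel$, Poincar\'e's inequality bounds
$a^{-1}\|\Lambda^{-1}w_z\|_a$ and $a^{-2}\|\Lambda^{-1}w\|_a$ by
$\|\nabla\uu\|$. Integrating by parts once in the terms $\chi_a'\Phi_z$,
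$\chi_a'\Delta\Phi_z$ and $\chi_a''\Phi_{zz}$, we find for $a\le1$
\begin{equation}\label{comm}
\begin{aligned}
|(w,[\Delta,\chi_a]\Phi)|&\lesssim\|\nabla\uu\|\,\|\Lambda\Phi\|_a,\\
|(w,[\Delta^2,\chi_a]\Phi)|&\lesssim\|\nabla\uu\|\big(\|\Lambda\Delta\Phi\|_a
+a^{-1}\|\Lambda\Phi_z\|_a+a^{-2}\|\Lambda\Phi\|_a\big).
\end{aligned}
\end{equation}

Our test functions are cutoffs of solutions of the adjoint problem in the half
space,
\begin{equation}\label{adj}
\Delta^2\Psi+\kappa\Delta\Psi_t=g\quad(z>0),\qquad\Psi=\Psi_z=0\quad(z=0).
\end{equation}
Here $\kappa$ is $0$ or $1/\sigma$, and $g$ has zero horizontal mean and is
supported in $z\le d$. We factor
$\Delta=(\partial_z-\Lambda)(\partial_z+\Lambda)$, a device that goes back to
Ukai \cite{U}, and define $\Psi=G_\kappa g$ by
\begin{equation}\label{formula}
\begin{gathered}
F=\int_z^\infty e^{-(z'-z)\Lambda}g\,dz',\qquad
Y(t)=\int_0^\infty e^{s\Delta_D}F(t+\kappa s)\,ds,\\
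\Psi=\int_0^ze^{-(z-z')\Lambda}Y\,dz',
\end{gathered}
\end{equation}
where $\Delta_D$ is the Dirichlet Laplacian. Then $(\partial_z-\Lambda)F=-g$,
$(\Delta+\kappa\partial_t)Y=-F$ and $(\partial_z+\Lambda)\Psi=Y$, so (\ref{adj})
holds. For square integrable $g$, the $L^2$ theory of the heat equation gives
$\Psi\in L^2_tH^3$ and $\kappa\Psi_t\in L_t^2H^1$.

The inertial term requires a pointwise estimate. Suppose $|g|\le1/d$. Let a
subscript $K\in2^{\mathbb Z}$ denote the horizontal Littlewood--Paley block with
wave numbers of size $K$. On such a block, in the sup norm, $\Lambda$ and
$\nabla_\parallel$ cost a factor $CK$, while $e^{-z\Lambda}$ and
$e^{-s\Lambda^2}$ are bounded by $Ce^{-cKz}$ and $Ce^{-cK^2s}$. Hence
$|F_K|\lesssim(1+Kd)^{-1}{\mathbf 1}_{z\le d}$. The Dirichlet heat kernel
$\gamma_s(z,z')$ of the half line obeys, for $\alpha>0$,
\begin{align*}
\int_0^\infty e^{-\alpha^2s}\gamma_s\,ds
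&\le\min\{z',\alpha^{-1}\}\,e^{-\alpha|z-z'|},\\
\int_0^\infty e^{-\alpha^2s}|\partial_z\gamma_s|\,ds
&\lesssim\min\{1,z'/z\}\,e^{-c\alpha|z-z'|}.
\end{align*}
Both follow from the method of images; in the second, for $z\ge2z'$, use
$|\partial_z\gamma_s|\lesssim z's^{-3/2}e^{-cz^2/s}$. Put $\zeta=z+d$. Treating
$z\le2d$ and $z\ge2d$ separately in (\ref{formula}), we get
$$
|Y_K|\lesssim\frac{d^2}{(1+K\zeta)^3},\qquad
|\partial_zY_K|\lesssim\frac{d^2}{\zeta(1+K\zeta)^2},\qquad
|\Psi_K|\lesssim\frac{d^2\zeta}{(1+K\zeta)^4}.
$$
Because $\Psi_z=Y-\Lambda\Psi$, it follows that
$$
|\nabla_\parallel\nabla^m\Psi|\lesssim\frac{d^2}{\zeta^m}
\sum_K\frac{K\zeta}{(1+K\zeta)^2}\lesssim\frac{d^2}{\zeta^m},\qquad m=0,1,2 .
$$
Thus $\VV[\chi_a\Psi]$ and its gradient are bounded, and
$|\nabla\VV[\chi_a\Psi]|\lesssim d^2/z^2$. The total derivative in $I$
disappears from the long time average. Hardy's inequality
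$\|\uu/z\|\le2\|\nabla\uu\|$ then gives
\begin{equation}\label{inert}
\av{\pm I[\chi_aG_\kappa g]}\lesssim\sigma^{-1}d^2RN\qquad(|g|\le1/d,\ a\le1).
\end{equation}

The other terms require mean square estimates, for $g$ supported in
$z\le\delta$. We pass to Fourier variables in $(x,y,t)$, with horizontal wave
number of modulus $k>0$ and frequency $\omega$, and omit hats. Let
$\lambda^2=k^2-i\kappa\omega$ with $\mathrm{Re}\,\lambda>0$, so that
$\mathrm{Re}\,\lambda\ge\max\{k,|\lambda|/\sqrt2\}$ and
$\kappa|\omega|\le|\lambda|^2$. Set
$$
M=\delta^2\int_0^\delta|g|\,dz\le\delta^{5/2}\Big(\int|g|^2dz\Big)^{1/2},
\qquad\mu=1+\delta|\lambda| .
$$
Now $|F|\le M\delta^{-2}{\mathbf 1}_{z\le\delta}$ and
$Y=\int\Gamma_\lambda(z,z')F(z')\,dz'$, where
\begin{equation}\label{green}
\Gamma_\lambda=\frac{e^{-\lambda|z-z'|}-e^{-\lambda(z+z')}}{2\lambda},\qquad
|\Gamma_\lambda|\le\min\{z,z',|\lambda|^{-1}\}\,
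e^{-\mathrm{Re}\,\lambda\,|z-z'|}.
\end{equation}
Therefore
$$
|Y|\lesssim\frac M{\mu^2}\,e^{-\mathrm{Re}\,\lambda\,(z-\delta)_+},\qquad
|\Psi|\lesssim\frac M{\mu^2}\min\Big\{z,\frac\mu{|\lambda|}\Big\}\,
e^{-k(z-\delta)_+/2}.
$$
We draw three consequences. First, since
$k^4\int z^3e^{-k(z-\delta)_+}dz\lesssim\mu^4$,
\begin{equation}\label{mom}
k^4\int z|\Psi|^2dz\lesssim M^2,\qquad
k^4\int z^3|\Psi|^2dz\lesssim M^2(\delta+|\lambda|^{-1})^2 .
\end{equation}
Second, for $z>\delta$ we have $Y_z=-\lambda Y$ and $\Psi_z=Y-k\Psi$. A spatial
derivative of $\Psi$ of order $m\ge1$ is thus bounded by
$C_m(|\lambda|^{m-1}|Y|+k^m|\Psi|)$, and so
\begin{equation}\label{far}
|\nabla^m\Psi|\lesssim Mz^{1-m}\qquad(z\ge2\delta,\ 0\le m\le4).
\end{equation}
Third, for $a\ge4\delta$,
\begin{equation}\label{time}
\kappa|\omega|\,k\,\|\Psi\|_a
\lesssim\frac M{\sqrt a}\,\frac{\kappa|\omega|}{\mu|\lambda|}
\le\frac M{\sqrt a}\min\{(\kappa|\omega|)^{1/2},\delta^{-1}\}.
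\end{equation}
To use these bounds in an integral over $0<t<t_*$, we set the other factor
equal to zero outside that interval, and apply Plancherel's theorem and the
Schwarz inequality.

The weights in (\ref{mom}) are dual to the one in
$\Theta^2=\int\overline{\theta^2}\,\min\{z^{-1},\ell^2z^{-3}\}\,dz$. Since
$\overline{\theta^2}\le\min\{1,z\|\nabla\theta\|^2\}$, we have
$\Theta^2\lesssim\log(1+\ell\|\nabla\theta\|^2)$. By concavity,
\begin{equation}\label{Theta}
\av{\Theta^2}\lesssim\log(1+\ell n).
\end{equation}

\medskip
We now introduce the comparison flow. For almost every $t$, let $W$ be the
element of $H^2_0(\{z>0\})$ with zero horizontal mean such that
\begin{equation}\label{W}
(W,\Delta^2\Psi)=R(\chi_h\theta,\Lambda^2\Psi)-(w,[\Delta^2,\chi_h]\Psi)
\end{equation}
for all $\Psi$ in the same space. It exists by the Lax--Milgram lemma, because
$w\in H^1$, and $\av{\|W\|_{H^2}^2}<\infty$. It satisfies
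$\Delta^2W=R\Lambda^2\theta$ for $z<h/2$ and $\Delta^2W=0$ for $z>h$. With
$\Phi=\chi_h\Psi$, equation (\ref{weak}) becomes
\begin{equation}\label{key}
(\chi_hw,\Delta^2\Psi)+\sigma^{-1}(w,\Delta(\chi_h\Psi_t))
=(W,\Delta^2\Psi)+I[\chi_h\Psi].
\end{equation}
Put
$$
v=W/z,\qquad Q=\|z^{1/2}\Lambda^{-1}\Delta v\|^2 .
$$
Consider one horizontal mode, and write $D=\partial_z^2-k^2$ and
$Q_k=k^{-2}\int z|Dv|^2dz$. The mode of $W$ is in $H^4$ near the wall,
$v(0)=0$, and $DW=zDv+2v_z$. Two integrations by parts give
\begin{align}
\mathrm{Re}\int_0^\infty v^*D^2W\,dz
&=2|v_z(0)|^2+\mathrm{Re}\int_0^\infty(zDv+2v_z)Dv^*\,dz\nonumber\\
&=|v_z(0)|^2+k^2Q_k ,\label{pos}
\end{align}
which is the positivity mentioned above. From $v=-\int\Gamma_kDv\,dz'$,
(\ref{green}) and the Schwarz inequality we get $|v|^2\le Q_k$, that is,
\begin{equation}\label{lin}
|W(z)|\le z\,Q_k^{1/2}.
\end{equation}
The same proof applies after a Fourier transform in time.

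We need a better bound on $v$ near $z=h$. For $z>h$ the mode is
$W=(A+A'z)e^{-kz}$, so $Dv=2A(kz^{-2}+z^{-3})e^{-kz}$ and $z^2|Dv|$ is
nonincreasing. Hence $\int_{2h}^\infty|Dv|\le2\int_h^{2h}|Dv|$. Also
$z^{-1}|\Gamma_k|+|\partial_z\Gamma_k|\lesssim\min\{1,z'/z\}$. Consequently
$$
h^{-1}|v|+|v_z|\lesssim h^{-1}\int_0^{2h}z'|Dv|\,dz'\lesssim kQ_k^{1/2}
\qquad(h/2<z<h).
$$
By (\ref{comm}), therefore,
$|(w,[\Delta^2,\chi_h]\Lambda^{-2}v)|\lesssim h^{-1/2}\|\nabla\uu\|\,Q^{1/2}$,
mode by mode. We insert the equation for $W$ into (\ref{pos}), divide by $k^2$,
use Young's inequality and sum over modes:
\begin{equation}\label{Q1}
Q\le2R\,(W,\chi_h\theta/z)+Ch^{-1}\|\nabla\uu\|^2 .
\end{equation}
In particular $\av Q$ is finite.

The quantities $Q$ and $\Theta$ control $W$ in the thermal layer. Let $g$ be
supported in $z\le\delta$, with
$\int\|g\|^2dt\lesssim\int_0^{t_*}\|\nabla\theta\|^2dt$, and let
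$\Psi=G_\kappa g$. Since $\ell\le h/2$, equation (\ref{W}) gives
$$
(W,\Delta^2\Psi)=R(\chi_\ell\theta,\Lambda^2\Psi)
+\big(W,\Delta^2((1-\chi_\ell)\Psi)\big).
$$
The first term is estimated by (\ref{mom}) and (\ref{Theta}). By (\ref{far}) and
(\ref{lin}), each mode of the second is at most
$CMQ_k^{1/2}\int_{\ell/2}^\infty z^{-2}dz$. Thus
\begin{equation}\label{E}
\av{(W,\Delta^2G_\kappa g)}\lesssim
E:=\delta^{5/2}\sqrt n\,\Big(R\sqrt{\log(1+\ell n)}+\ell^{-1}\av Q^{1/2}\Big).
\end{equation}

To bound the right side of (\ref{Q1}), write $\chi_h/z=\chi_\delta/z+\rho$.
Hardy's inequality and (\ref{E}) with $\kappa=0$ give
$\av{(W,\chi_\delta\theta/z)}\lesssim E$. The function $\rho$ is supported in
$[\delta/2,h]$, with $0\le\rho\le1/z$ and $|\rho'|\lesssim1/z^2$. Taking
$\Psi=G_0(\rho\theta)$ in (\ref{key}) we have
\begin{equation}\label{three}
(W,\rho\theta)=(w,\chi_h\rho\theta)-I[\chi_h\Psi]
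-\sigma^{-1}(\uu,\VV[\chi_h\Psi_t]).
\end{equation}
By (\ref{flux}), the average of the first term is at most
$N\log(2h/\delta)+C/\delta\lesssim N\log N$. For the second, cut $\rho\theta$
into the layers $d/2<z<d$, with $d=h,h/2,\dots$, and add the bounds
(\ref{inert}). The result is $C\sigma^{-1}h^2RN$.

For the third term we use the temperature equation. It shows that
$\Psi_t\in L^2_tH^2_0$, so that $\Psi$ is admissible in (\ref{key}), and that
$$
\|\Delta\Psi_t\|^2=(T_t,\rho\Psi_t)
=\big(\uu T-\nabla\theta,\nabla(\rho\Psi_t)\big).
$$
By Hardy's inequality,
$$
\|\nabla(\rho\Psi_t)\|+\|\VV[\chi_h\Psi_t]\|\lesssim\|\nabla^2\Psi_t\|
=\|\Delta\Psi_t\| .
$$
The $L^2$ norm of $\uu$ over $z<h$ is at most $h\|\nabla\uu\|$. Hence
$\|\Delta\Psi_t\|\lesssim h\|\nabla\uu\|+\|\nabla\theta\|$, and
$$
\av{|(\uu,\VV[\chi_h\Psi_t])|}\lesssim h^2RN+h\sqrt R\,N\lesssim h^2RN .
$$
In view of (\ref{sizes}), the last two terms of (\ref{three}) contribute at most
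$CN/h$. Returning to (\ref{Q1}), we arrive at the localized weighted estimate
\begin{equation}\label{Q2}
\av Q\lesssim R\,(NB+E).
\end{equation}
Define
$$
E_1=\delta^{5/2}R\sqrt{n\log(1+\ell n)},\qquad
E_2=\delta^{5/2}\ell^{-1}\sqrt{RNBn},\qquad
E_3=\delta^{3/2}\sqrt{RNn}.
$$
By (\ref{Q2}), $E\lesssim E_1+E_2(1+E/(NB))^{1/2}$, and so
\begin{equation}\label{E2}
E\lesssim E_1+E_2+E_2^2/N .
\end{equation}

\medskip
We can now estimate the flux (\ref{start}). Set $f=0$ outside $0<t<t_*$. Using a
smooth cutoff in the time frequency, write $f=f_1+f_2$, where $f_1$ has
frequencies $|\omega|\le2\sigma/\ell^2$ and $f_2$ has frequencies
$|\omega|\ge\sigma/\ell^2$. If $\sigma=\infty$, take $f_2=0$. The cutoff is
convolution with a kernel of fixed $L^1$ norm. Hence $|f_j|\lesssim1/\delta$ and
$\int\|f_j\|^2dt\lesssim\int_0^{t_*}\|\nabla\theta\|^2dt$. From here on
$\kappa=1/\sigma$.

For the slow part take $\Psi=G_\kappa f_1$ in (\ref{key}):
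$$
(w,f_1)=(W,\Delta^2\Psi)+I[\chi_h\Psi]-\kappa(w,[\Delta,\chi_h]\Psi_t).
$$
The first two terms are covered by (\ref{E}) and (\ref{inert}). By (\ref{comm})
and (\ref{time}), the average of the last is at most
$C\delta^{5/2}\ell^{-1}(RNn/h)^{1/2}\le CE_2$.

For the fast part take $\Psi=G_\kappa f_2$ and $\Phi=\chi_1\Psi$ in
(\ref{weak}):
$$
(w,f_2)=R(\chi_1\theta,\Lambda^2\Psi)+I[\chi_1\Psi]
-(w,[\Delta^2,\chi_1]\Psi)-\kappa(w,[\Delta,\chi_1]\Psi_t).
$$
Here $|\lambda|\ge1/\ell$, so (\ref{mom}) gives
$k^4\int(z+\ell^{-2}z^3)|\Psi|^2dz\lesssim M^2$. By (\ref{Theta}) the buoyancy
term contributes at most $CE_1$. The inertial term is again covered by
(\ref{inert}). By (\ref{comm}), (\ref{far}) and (\ref{time}), the two
commutators contribute at most $CE_3$. Adding the two parts,
$$
N\lesssim\sigma^{-1}\delta^2RN+E+E_2+E_3 .
$$
By (\ref{large}), $\sigma^{-1}\delta^2R\le4N_0^{-2}$. No constant so far depends
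on $N_0$, and we fix $N_0$ so that the first term is absorbed on the left. From
(\ref{E2}) we then obtain $N\lesssim E_1+E_2+E_3$; this is trivial if
$E_2\ge N$. Squaring and writing $\ell=\beta/N$, we have
\begin{equation}\label{master}
\frac{N^4}{Rn}\lesssim1+\frac B{\beta^2}
+\frac R{N^3}\log\Big(1+\frac{\beta n}N\Big),
\qquad 8\le\beta\le\frac{Nh}2 .
\end{equation}
By (\ref{sizes}), every $\beta$ between $8$ and $\max\{8,\sqrt B/3\}$ is allowed.

Let $X=N^4/(Rn)$. Using $\log(1+s)\le s$ in (\ref{master}) gives
$X\lesssim1+B\beta^{-2}+\beta/X$, hence $X\lesssim B\beta^{-2}+\sqrt\beta$. The
choice $\beta=\max\{8,B^{2/5}/3\}$ yields
\begin{equation}\label{quarter}
N^4\lesssim Rn\,B^{1/5}.
\end{equation}
Here we may use either $B\lesssim\log(2+R)+(R/\sigma)^{1/3}$, which follows from
$N\le4\sqrt R$, or $B\le2N^{2/3}$.

Finally, suppose that (\ref{large}) fails. Then either
$N\le N_0(R/\sigma)^{1/2}$, or by (\ref{bal})
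\begin{equation}\label{small}
N-1\le\min\{N_0,Rn\}\le N_0(Rn)^q\qquad\text{for all }0\le q\le1 .
\end{equation}
This completes the proof of our main result.

\begin{thm}
There is an absolute constant $C$ such that, for all $R>0$, $L>0$ and
$0<\sigma\le\infty$, every solution of (\ref{ns}), (\ref{teq}) satisfies
$$
N\le1+C\Big(\frac R\sigma\Big)^{\frac12}
+C(Rn)^{\frac14}\Big\{\log(2+R)+\Big(\frac R\sigma\Big)^{\frac13}\Big\}^{\frac1{20}},
$$
where $n=\av{\|\nabla(T-\overline T)\|^2}$. It also satisfies
$$
N\le1+C\Big(\frac R\sigma\Big)^{\frac12}+C(Rn)^{\frac{15}{58}}.
$$
\end{thm}

At infinite Prandtl number the theorem reads
$$
N\le1+C(Rn)^{1/4}\{\log(2+R)\}^{1/20}.
$$
Apart from logarithms, this gains a factor $(n^3/R)^{1/28}$ over the second
bound in (\ref{old}), and a factor $(n^3/R)^{1/12}$ over $R^{1/3}$. With $n\le N$
it returns the bound $R^{1/3}(\log R)^{1/15}$ of \cite{OS}. At finite Prandtl
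number and bounded $n$, the earlier results give the exponent $1/3$. Theorem 1
gives $15/58<0.259$ as soon as $\sigma\ge R^{14/29}$, and $1/4$, with the
logarithm, for $\sigma\ge R$.

When $n$ is comparable to $N$ it is better to keep the logarithm in
(\ref{master}). The choice $\beta=\max\{8,\sqrt B/3\}$ gives
$$
N^4\lesssim Rn\,\{1+RN^{-3}\log(1+B)\}.
$$
If the first term in braces dominates, then $n\le N$ implies $N^3\lesssim R$.
In either case, therefore, $N^7\lesssim R^2n\log(1+B)$. When (\ref{large}) fails
we use (\ref{small}) with $q=1/7$, noting that $N>1$ forces $R\ge1$ by
(\ref{bal}). We have obtained the first inequality below, and the second
follows from it because $n\le N-1$.

\begin{thm}
Let ${\mathcal L}=\log\{2+\log(2+R)+R/\sigma\}$. Under the hypotheses of
Theorem 1,
$$
N\le1+C\Big(\frac R\sigma\Big)^{\frac12}
+CR^{\frac27}n^{\frac17}{\mathcal L}^{\frac17},
\qquad
N\le1+C\Big(\frac R\sigma\Big)^{\frac12}+CR^{\frac13}{\mathcal L}^{\frac16}.
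$$
\end{thm}

The second inequality involves no information on $n$. For $\sigma\ge1$ it removes
the logarithm from the inertial term of \cite{CNO} and lowers the power of the
other logarithm from $1/3$ to $1/6$. For $\sigma\ge R$ it gives
$R^{1/3}(\log\log R)^{1/6}$ at large $R$.

\begin{center}{\large\bf Discussion}\end{center}

\noindent The inequality (\ref{quarter}) can also be read as an unconditional
lower bound on the fluctuations. For $\sigma\ge R$ and $N\ge N_0$,
$$
\frac nN\ge c\,\frac{N^3}{R\,(\log N)^{1/5}} .
$$
In \cite{C} the exponent $2/7$ arises when $n$ varies slowly with $R$. At large
Prandtl number these two behaviors are in fact incompatible: a law
$N\sim R^{2/7}$ requires $n\gtrsim R^{1/7}(\log R)^{-1/5}$, while a slowly
varying $n$ allows at most the exponent $1/4$.

A bound $N\le1+C(Rn)^q$ at $\sigma=\infty$ with $q<1/4$ would imply an
unconditional exponent $q/(1-q)<1/3$. The power $1/4$ of $Rn$ is therefore
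optimal if Malkus's law $N\sim R^{1/3}$ \cite{M} is attained by some family of
solutions. We do not prove that it is. Nor do we prove that $n/N$ is small in
any turbulent flow. Without such information the results do not improve on the
bound stated in \cite{CM} for $\sigma=\infty$, and they leave the exponent $1/2$
at fixed $\sigma$ unchanged.

\end{document}
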